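\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\func}[1]{\textnormal{\textsc{#1}}}
\newcommand{\init}{\mathrm{init}}
\newcommand{\val}{\mathrm{val}}

\title{Lower Bounds for Lazy Functional Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that purely functional programs can be asymptotically slower than programs with assignment, even under lazy evaluation. Pippenger proved such a separation in 1996 for eager programs that work on-line and manipulate indivisible atoms. Bird, Jones, and de Moor then showed that laziness removes the slowdown for his problem. We give an on-line problem over a finite alphabet that a pointer machine solves in real time, but on which every lazy pure program spends $\Omega(n\lg n/\lg\lg n)$ steps. Thus the separation needs neither eagerness nor atoms. With atoms, our bound becomes $\Omega(n\lg n)$, which is optimal. We also consider languages with machine words and constant-time indexing into immutable arrays, and show that maintaining a mutable array of size $U$ in such a language costs $\Theta(\lg U/\lg\lg U)$ amortized time per operation. The main proofs adapt the information-transfer technique of P\v{a}tra\c{s}cu and Demaine.
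\end{abstract}

\section{Introduction}

Lazy evaluation, or call by need, is the standard way to run a purely functional language such as Haskell. The programmer cannot assign to memory. The evaluator, however, may postpone a computation by storing it in a cell, and it overwrites that cell with the result when the result is first needed. (Section~\ref{models} defines the model.) This limited form of mutation is enough to match many imperative data structures \cite{okasaki}. Balanced trees simulate unrestricted assignment with a logarithmic slowdown, and it is an old question whether any slowdown is necessary \cite{ponder}.

For eager evaluation, Pippenger \cite{pippenger} gave an on-line problem that takes linear time with assignment and $\Omega(n\lg n)$ time without it. His theorem has two limitations. First, the input consists of atoms, which a program can move but cannot encode. The proof counts rearrangements of atoms and says nothing about inputs made of bits. Second, the theorem is false for lazy programs: Bird, Jones, and de Moor \cite{bird} solved the same problem lazily in linear time. To our knowledge, it has remained open whether any problem separates lazy programs from programs with assignment, and whether even eager programs can be separated from them over a finite alphabet.

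This paper answers both questions, for on-line computation as in \cite{pippenger,bird}. We show that interpreting a stream of pointer instructions, which takes constant time per symbol with assignment, costs every lazy program $\Omega(\lg n/\lg\lg n)$ amortized time per symbol. We also show that giving the language arithmetic and immutable arrays does not let it keep up with a random-access machine, and we determine the slowdown in that case up to a constant factor.

Our starting point is the technique that P\v{a}tra\c{s}cu and Demaine \cite{pd} devised for cell-probe lower bounds. They build a tree over the sequence of operations, charge each read to the lowest common ancestor of the times of writing and reading, and bound the charge at each node by an encoding argument. This cannot work unchanged for our problems, which are easy in the cell-probe model. They are easy because an imperative program learns something by finding that a cell has \emph{not} changed. A lazy program cannot learn anything this way. If we undo some of the evaluator's writes, the program repeats some work, but it never gives a wrong answer. Hence a query must consult every level of the tree, if only to learn that nothing relevant happened there.

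Section~\ref{first} develops this argument for the array problem. Section~\ref{finite} treats finite alphabets, where it takes a logarithmic number of symbols just to name a memory location, so each level of the tree must be shown to cost much more. Section~\ref{atoms} gives the optimal bound for atoms, Section~\ref{upper} gives the matching upper bound for arrays, and Section~\ref{open} lists what remains open.

\section{Results}\label{results}

All our problems are \emph{on-line}: a program must produce its $i$th output symbol without inspecting any input symbol after the $i$th. Lower bounds refer to the total time on a worst-case input, so they allow amortization. We write $\lg$ for $\log_2$.

\subsection{The Linked-Storage Problem}

This problem asks us to maintain a collection of nodes, each with a data field and two pointer fields, together with three pointer variables. Initially all variables point to a single node. A new node has data $0$ and points to itself. Each input symbol is one of the following instructions, where $x,y$ are variables and $\phi\in\{\mathit{left},\mathit{right}\}$:
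\begin{description}
\item[\quad $x\gets\func{new}$, \ $x\gets y$, \ $x\gets y.\phi$:] set a variable.
\item[\quad $x.\phi\gets y$, \ $x.\mathit{data}\gets a$:] set a field.
\item[\quad $\func{print}(x)$:] output $x.\mathit{data}$.
\end{description}
Instructions other than \func{print} output $0$. In the \emph{Boolean} version, $a\in\{0,1\}$, so the input alphabet is finite. In the \emph{symbolic} version, $a$ is an atom. A pointer machine, or Lisp with assignment, solves either version in constant time per instruction by executing it.

\begin{theorem}\label{thm:bits}
Every lazy program for the Boolean linked-storage problem takes $\Omega(n\lg n/\lg\lg n)$ time on some input of length $n$. If the program may use immutable arrays, it takes $\Omega(n\lg n/(\lg\lg n)^2)$ time. Both bounds hold even if a cell holds $\lg^{O(1)}n$ bits of data, on which computation is free.
\end{theorem}

In Pippenger's setting we get a slightly higher bound.

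\begin{theorem}\label{thm:atoms}
Every lazy program without arrays for the symbolic linked-storage problem takes $\Omega(n\lg n)$ time on some input of length $n$.
\end{theorem}

An eager pure program can simulate $T$ steps of Lisp with assignment on-line in $O(T\lg T)$ time \cite{pippenger}. So Theorem~\ref{thm:atoms} is optimal, and the first bound of Theorem~\ref{thm:bits} is optimal up to a factor of $O(\lg\lg n)$.

\subsection{The Array Problem}

This problem asks us to maintain $U$ registers, initially zero. Each input symbol is one of the following operations, and fits in $O(1)$ machine words:
\begin{description}
\item[\quad $\func{write}(j,a)$:] set register $j$ to $a$.
\item[\quad $\func{read}(j)$:] output register $j$.
\end{description}
A random-access machine needs constant time per operation.

\begin{theorem}\label{thm:array}
Every lazy program with immutable arrays and $\lg^{O(1)}U$ data bits per cell needs $\Omega(\lg U/\lg\lg U)$ amortized time per operation on some sequence of $O(U)$ operations. This holds even for one-bit registers.
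\end{theorem}

\begin{theorem}\label{thm:upper}
An eager pure program with immutable arrays and $\Theta(\lg U)$-bit words can maintain $U$ one-word registers in $O(\lg U/\lg\lg U)$ amortized time per operation, after $o(U)$ time for initialization. The program is deterministic.
\end{theorem}

Thus laziness gives no asymptotic advantage in simulating random-access memory.

\section{Previous Work}\label{history}

\subsection{The Cost of Purity}

Ponder, McGeer, and Ng \cite{ponder} collected problems for which no applicative solution was known to match the imperative one. Ben-Amram and Galil \cite{bag} proved a logarithmic lower bound for simulating random access by pointers, assuming incompressible data. Their bound applies equally to pointer programs with assignment, so it does not measure the cost of purity.

Pippenger's problem \cite{pippenger} is to read a permutation and then apply it to successive groups of atoms. Ben-Amram \cite{benamram} discusses the restrictions under which that lower bound holds. The lazy solution of \cite{bird} applies the permutation just once, to a collection of streams whose elements have not yet arrived. Laziness is also the basis of many amortized data structures \cite{okasaki}. For general mutable state, Haskell relies on a primitive that performs real assignments \cite{state}.

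\subsection{Lower-Bound Techniques}

Classifying cells by the time of their last write goes back to Fredman and Saks \cite{fs}. From P\v{a}tra\c{s}cu and Demaine \cite{pd} we take the tree over time, the accounting between a node and its left siblings, and the decoder that simulates queries which were never asked. Their decoder must be told, through a separator, about cells that were not written. In our setting this information is unnecessary.

The closest argument we know comes from cryptography. Boyle, Komargodski, and Vafa \cite{bkv}, following Dwork et al.\ \cite{dnrv}, prove an $\Omega(\lg n/\lg\lg n)$ bound for memory checkers. Their compression argument runs a checker on outdated memory, where it must either reject or answer correctly. Lemma~\ref{lem:transfer} uses the same principle, with referential transparency in the place of soundness.

Section~\ref{finite} also uses cell sampling \cite{ptw}, which Larsen \cite{larsen} combined with time intervals to prove bounds of $\Omega((\lg n/\lg\lg n)^2)$. Ko \cite{ko1,ko2} recently reached that bound for Boolean problems. These cell-probe bounds hold for imperative programs too, and so give no separation. Cutting a pointer search into small neighborhoods is due to Chazelle \cite{chazelle}, and Section~\ref{atoms} applies his counting argument to the history of a lazy heap.

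\subsection{Upper Bounds}

Copying a path in a tree of degree $B$ solves the array problem with reads in time $O(\log_B U)$ and writes in time $O(B\log_B U)$. The slower of the two is never below logarithmic. Our improvement combines buffered updates \cite{arge} with small tries packed into a word \cite{afk}. Iacono and P\v{a}tra\c{s}cu \cite{ip} use buffering and word packing together for external-memory dictionaries.

\section{Models}\label{models}

Our model keeps the memory behavior of call by need \cite{launchbury,sestoft} and makes all other computation free.

A \emph{record} consists of $b$ bits of data and at most $d$ pointers, where $d\ge2$ is a constant. The \emph{heap} is a set of cells. A cell holds a record and a tag, which is either \emph{suspended} or \emph{evaluated}. A lazy program is a deterministic procedure \func{eval}, which need not be uniform. To \emph{force} an evaluated cell is to return its record. To force a suspended cell, we call \func{eval} on its record, overwrite the cell with the result, tag it as evaluated, and return the result. The caller is not told which case occurred.

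A call of \func{eval} \emph{holds} the pointers in its argument, those in the records returned to it, and those to the cells it allocates. It proceeds by three kinds of actions:
\begin{itemize}
\item It forces a cell to which it holds a pointer.
\item It allocates a group of cells, choosing their tags and records. The records may contain pointers it holds and pointers into the group, so cycles are allowed.
\item It returns a record whose pointers it holds.
\end{itemize}
Its choices may depend on everything it has seen during the call, except the numerical values of pointers. In particular, it cannot compare pointers. Each force and each allocated cell costs one unit of time.

Input and output are streams. The heap starts with an empty cell $I_1$ and a suspended cell $O_1$ pointing to $I_1$. In step $i$, a driver allocates an empty cell $I_{i+1}$ and fills $I_i$ with an evaluated record containing the $i$th input symbol and a pointer to $I_{i+1}$. It then forces $O_i$. The record returned gives the $i$th output symbol and a pointer to the cell that will serve as $O_{i+1}$. We charge for the initial cells and the driver's actions as well. A run \emph{fails} if it forces an empty cell or a cell whose evaluation is in progress, and a correct program never fails. Between steps, the whole state consists of the heap and the driver's two pointers.

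Constructors, function closures, and thunks of a fixed program are records of bounded size, and function application can take place inside \func{eval}. Hence time in this model is at most a constant times the usual number of call-by-need steps. Eager programs are the special case in which only the output cells are suspended.

A program \emph{with arrays} may also turn a pointer into a group into a pointer to the $j$th cell of that group, for any $j$ it computes. An index out of range is a failure. We represent a pointer by the address of the group, its length, and an index, so failure can be detected from the pointer alone. Bulk operations that build a new array, such as sorting or accumulation, cost only the cells they force and allocate. Updating an array in place counts as assignment and is not allowed.

In the symbolic version, a record may also carry one atom. A call may copy and compare the atoms it has seen, but it has no other way to produce an atom of the input.

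Note that every cell is written at most twice: once when it is allocated, and once when it is evaluated or filled.

\section{A First Lower Bound}\label{first}

This section sets up the framework and proves Theorem~\ref{thm:array}. The next section reuses all of the framework.

\subsection{The Tree over Time}\label{frame}

Let $U=2^\lambda$ be large, and let $b=\lambda^{O(1)}$. In our hard sequences, the program has to keep track of $U$ one-bit registers. A \emph{query} is a fixed piece of input whose correct outputs reveal a fixed set of registers, called its \emph{support}. We fix a family of queries. After an optional fixed prefix, the input consists of $M$ \emph{blocks}, where $M\ge U$ is a power of two. Each block writes a uniformly random bit to a uniformly random register, and then issues a uniformly random query from the family. All these choices are independent. Let $T$ be the total time. We assume that $T\le U^4$ on every such input, so pointers occupy $O(\lambda)$ bits.

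Let $\beta\ge2$ be a power of two, to be chosen later, and let $D=\lfloor\log_\beta(U/4)\rfloor$. Arrange the blocks, in order, as the leaves of a sequence of complete $\beta$-ary trees of height $D$. We identify a node $u$ with its interval of time, and write $|u|$ for its number of blocks.

Fix a block $\tau$ and a level $h\in\{0,\dots,D-1\}$. Let $w$ be the ancestor of $\tau$ at height $h$, and let $v$ be the parent of $w$. An earlier time \emph{belongs to level $h$} if it lies under a left sibling of $w$, that is, if its lowest common ancestor with $\tau$ is $v$. For a given $\tau$, a time belongs to at most one level. The \emph{timestamp} of a cell is the last time it was written before the query of $\tau$ begins.

The \emph{interval of $(\tau,h)$} runs from the start of $v$ up to, but not including, the query of $\tau$. Call $\tau$ \emph{late} on level $h$ if $w$ is in the second half of the children of $v$. Exactly $M/2$ blocks are late on each level. For these, the number $L$ of register writes in the interval satisfies
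\begin{equation}\label{eq:L}
\beta|w|/2\;\le\;L\;\le\;U/4 .
\end{equation}

Consider any interval that ends just before a query. For each query $f$ in the family, imagine issuing $f$ next. The \emph{information transfer} to $f$ is the set of cells that were written during the interval and that $f$ would force. A set $S$ of cells \emph{serves} $f$ if it contains this set. The following lemma says that a small set cannot serve many different queries, however that set is chosen.

\begin{lemma}\label{lem:transfer}
There is a $\kappa=\Theta(b+\lambda)$ with the following property. Fix an interval containing $L$ register writes, where $\kappa\le L\le U/4$. Call it \emph{exceptional} if some set of at most $L/\kappa$ cells serves queries whose supports together contain at least $U/2$ registers. Then the interval is exceptional with probability at most $1/8$.
\end{lemma}

The lemma holds with or without arrays. It is false for an ordinary mutable array, where the empty set serves the reads of all registers not written in the interval. We first derive Theorem~\ref{thm:array} from it.

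\subsection{The Bound for the Array Problem}

We may round $U$ down to a power of two. Take $M=U$, and let the queries be the $U$ possible reads. We may assume that $T\le\lambda M$ always, since otherwise the theorem holds. Let $\beta$ be the least power of two that is at least $16\lambda\kappa$. Then $D=\Theta(\lambda/\lg\lambda)$.

Call $(\tau,h)$ \emph{hard} if at least half of the possible reads, issued as the query of $\tau$, would force a cell whose timestamp belongs to level $h$. Call a node $w$ \emph{heavy} if the program spends more than $8\lambda|w|$ time in it. The heavy nodes of one height contain at most $M/8$ blocks.

Suppose that $\tau$ is late, its ancestor $w$ is not heavy, and the interval of $(\tau,h)$ is not exceptional. Let $S$ be the set of cells with timestamps in $w$. By \eqref{eq:L}, we have $|S|\le8\lambda|w|\le L/\kappa$, so $S$ serves fewer than $U/2$ reads. Every other read forces a cell whose timestamp lies in $v$ but before $w$. Hence $(\tau,h)$ is hard.

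It follows that the expected number of hard pairs on a level is at least $M/2-M/8-M/8=M/4$. Whether $(\tau,h)$ is hard is determined before the query of $\tau$ is drawn. So, in expectation, at least $M/8$ of the actual queries force a cell whose timestamp belongs to level $h$. For a given query, different levels count different cells. Therefore $E[T]\ge DM/8=\Omega(M\lambda/\lg\lambda)$, which proves Theorem~\ref{thm:array}.

\subsection{Running on a Stale Heap}

The proof of Lemma~\ref{lem:transfer} needs one property of laziness. It is a form of referential transparency, which we prove directly in our model. To \emph{restore} a cell that was allocated as suspended is to put back its original record and tag. To \emph{erase} a cell is to make it empty.

\begin{lemma}\label{lem:stale}
Stop a correct program between two steps, restore any cells, erase any cells, and continue. As long as the subsequent steps terminate without failing, their outputs are correct.
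\end{lemma}

\begin{proof}
Fix the input. We give every cell a \emph{name}. The input cells and $O_1$ are their own names. The $j$th cell allocated directly by a call of \func{eval} for a cell named $a$ is named $(a,j)$. If a restored cell is evaluated again, several cells may get the same name.

Define $\init$ and $\val$ as the least partial functions on names satisfying the following rules, in which pointers are replaced by names. The content $\init(O_1)$ is the initial content of $O_1$, and $\val(I_i)$ is the record that the driver puts in $I_i$. If $\init(a)$ is tagged as evaluated, then $\val(a)$ is its record. If it is tagged as suspended, run \func{eval} on its record, answering each force of a name $a'$ by $\val(a')$, for as long as these values are defined. The $j$th cell allocated defines $\init(a,j)$, and the record returned defines $\val(a)$. Because \func{eval} is deterministic, these rules give each name at most one initial content and at most one value.

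We claim that in any run, with or without restoring and erasing, every non-input cell named $a$ is allocated with content $\init(a)$, every nonempty cell named $a$ holds either $\init(a)$ or the evaluated record $\val(a)$, and every completed force of such a cell returns $\val(a)$. The proof is by induction on the number of actions. Restoring, erasing, and filling input cells preserve the claim. A call of \func{eval} for a cell named $a$ starts from the record of $\init(a)$. By induction, it has received the same answers as the call in the definition. Since it cannot see addresses, its next action is also the same, up to names. This includes array indexing, because the cells of a group have consecutive names. The claim follows.

Thus, in both the disturbed and the undisturbed run, the driver forces output cells with the same sequence of names and obtains the same output symbols.
\end{proof}

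\subsection{Proof of Lemma \ref{lem:transfer}}

Fix the input before the interval. This fixes the heap $H_0$ at the start of the interval. Let $H$ be the heap at its end.

\paragraph{Encoding.}
The \emph{description} of a set $S$ of cells lists the address of each cell of $S$ and its content in $H$, followed by the driver's two pointers. It takes $O((|S|+1)(b+\lambda))$ bits. Let $\kappa\ge24$ be a large enough constant multiple of $b+\lambda$. Since $L\ge\kappa$, there are then at most $2^{L/16}$ possible descriptions with $|S|\le L/\kappa$, over all outcomes of the interval.

\paragraph{Decoding.}
Given a description $\delta$, the decoder builds a heap as follows. A listed cell gets its listed content. An unlisted cell gets its content in $H_0$ if it existed then, and is empty otherwise. The decoder runs each query of the family on a separate copy of this heap, using fresh addresses for new cells. Let $Z_\delta$ be the union of the supports of the queries that terminate without failing. For $j\in Z_\delta$, let $y_\delta(j)$ be the value of register $j$ reported by the first such query whose support contains $j$. Both $Z_\delta$ and $y_\delta$ depend only on $\delta$ and $H_0$.

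Suppose that $\delta$ describes a set $S$ in the actual heap $H$. Then two things hold.
\begin{enumerate}
\item If $S$ serves $f$, the support of $f$ lies in $Z_\delta$. Indeed, each cell of $H$ that $f$ forces is either in $S$ or unchanged since $H_0$, so $f$ runs on the decoder's heap exactly as it does on $H$.
\item Every register $j\in Z_\delta$ has the value $y_\delta(j)$ at the end of the interval. Indeed, the decoder's heap arises from $H$ by restoring and erasing, so Lemma~\ref{lem:stale} applies.
\end{enumerate}
The second statement covers the queries that $S$ does not serve. This is why the decoder need not be told which queries are served.

\paragraph{Analysis.}
If the interval is exceptional, there is a description $\delta$ with $|Z_\delta|\ge U/2$ such that the registers agree with $y_\delta$ on $Z_\delta$. Fix any $\delta$ with $|Z_\delta|\ge U/2$, and reveal the $L$ register writes from last to first. At each stage, at least $U/2-L\ge U/4$ registers of $Z_\delta$ are untouched by the later writes. With conditional probability at least $1/8$, the next write revealed picks such a register $j$ and gives it the bit $1-y_\delta(j)$, which makes agreement impossible. So agreement has probability at most $(7/8)^L$. By the union bound, the interval is exceptional with probability at most
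\[
2^{L/16}(7/8)^L\;\le\;2^{-L/8}\;\le\;1/8 . \tag*{$\square$}
\]

\section{Handling a Finite Alphabet}\label{finite}

We now prove Theorem~\ref{thm:bits}. In the linked-storage problem, reaching a random register takes $\Theta(\lambda)$ instructions, so the bound of the previous section is less than the length of the input. We therefore use queries that reach $\Theta(\lambda)$ registers with $O(\lambda)$ instructions, by following pointers prepared in advance. We show that such a query costs $\Omega(\lambda)$ time for each level of the tree. Until Section~\ref{witharrays}, the program has no arrays.

\subsection{The Hard Sequence}\label{setup}

We need $U^2$ lists, each with $3\lambda$ registers as entries, such that
\begin{equation}\label{eq:lists}
\text{any $U$ of the lists together contain at least $U/2$ registers.}
\end{equation}
Choose all entries independently and uniformly. The probability that some $U$ lists lie inside some set of fewer than $U/2$ registers is at most $\binom{U^2}{U}2^U2^{-3\lambda U}\le2^{U-\lambda U}<1$. So such lists exist, and we fix them.

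The prefix of the input builds the following structure, and one variable points to its root from then on. The left subtree of the root is a complete binary tree whose $U$ leaves are the registers. The right subtree is a complete binary tree with $U^2$ leaves, each of which starts a chain of $3\lambda$ nodes linked by their right fields. The left fields along chain $f$ point to the registers of list $f$. Each node can be created and linked with $O(\lambda)$ instructions, so the prefix has length $O(U^2\lambda^2)$.

To write a register, we descend to it and set its data field. The query $\func{report}(f)$ descends to chain $f$, walks along it, and prints each register it points to. Its support is list $f$. Both operations take $\Theta(\lambda)$ instructions.

We take $M=U^3$ blocks, so the input has length $n=\Theta(M\lambda)$. Other lengths are handled by padding, at the loss of a constant factor. We may assume that $T\le\lambda^2M$ always, since otherwise the theorem holds.

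\subsection{Covering a Query by Balls}\label{balls}

Fix a radius $s\ge1$, and let $H$ be the heap just before a query. The \emph{ball} with center $c$ is the set of cells reachable from $c$ by following at most $s$ pointers of $H$. We count balls by their centers.

\begin{lemma}\label{lem:cover}
If a query takes time $k$, then the cells of $H$ that it forces are covered by at most $1+k/s$ balls.
\end{lemma}

\begin{proof}
The query first forces the current output cell. It can obtain a pointer to any other cell of $H$ only from the record, in $H$, of a cell it has already begun to force. So the forced cells of $H$ form a rooted tree with at most $k$ nodes, whose edges are pointers of $H$. Some residue class of depths modulo $s$ contains at most $k/s$ nodes. Take these nodes and the root as centers.
\end{proof}

Under lazy evaluation an old cell may point to a recent one, so a recent cell may lie in a great many balls. We can still bound the number of such balls on average. The \emph{history graph} of a complete run has a vertex for every cell and an edge for every pointer that the cell ever holds. It has at most $T$ vertices and out-degree at most $2d$. The \emph{history ball} of a cell is the set of cells within directed distance $s$ of it in this graph. It has at most $(2d)^{s+1}$ cells, and it contains the ball with the same center at every moment of the run.

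Set $s=\lfloor\log_{2d}\lambda\rfloor-1$, so that history balls have at most $\lambda$ cells. For a node $u$ of the tree over time, let $N_u$ be the number of history balls that contain a cell written during $u$. Each cell is written at most twice, so each history ball is counted by at most $2\lambda$ nodes of a given height. Thus the sum of $N_u$ over one height is at most $2\lambda T\le2\lambda^3M$. Put $\sigma=16\lambda^3$, and now call $u$ \emph{heavy} if $N_u>\sigma|u|$. As before, the heavy nodes of one height contain at most $M/8$ blocks.

\subsection{Summing over the Tree}

Let $\beta$ be the least power of two that is at least $6\lambda\sigma\kappa$, and let $g=\lfloor\lambda/(2\lg(e\beta))\rfloor$. Then $D$ and $g$ are both $\Theta(\lambda/\lg\lambda)$, while $s=\Theta(\lg\lambda)$.

We charge balls instead of cells. Fix a block $\tau$, and define the timestamp of a ball to be the latest timestamp of its cells. For each possible query $f$, fix a cover as in Lemma~\ref{lem:cover}, depending only on $f$ and the current state. Let $c_{\tau,h}(f)$ be the number of balls in this cover whose timestamps belong to level $h$. Now call $(\tau,h)$ \emph{hard} if $c_{\tau,h}(f)>g$ for at least half of the $U^2$ queries.

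\begin{lemma}\label{lem:hard}
Let $\tau$ be late on level $h$, and let $w$ and $v$ be its ancestors at heights $h$ and $h+1$. If neither $w$ nor $v$ is heavy, and the interval of $(\tau,h)$ is not exceptional, then $(\tau,h)$ is hard.
\end{lemma}

Let us see how the theorem follows. By Lemmas~\ref{lem:transfer} and~\ref{lem:hard}, the expected number of hard pairs on a level is at least $M/2-2\cdot M/8-M/8=M/8$. Heaviness depends on the future of the run, but hardness does not. So the actual query $f_\tau$ is uniformly distributed given that $(\tau,h)$ is hard, and $E[\sum_\tau c_{\tau,h}(f_\tau)]\ge gM/16$ for every $h$. Each ball of a cover is charged to at most one level. By Lemma~\ref{lem:cover},
\[
M+\frac{E[T]}{s}\;\ge\;E\Big[\sum_{\tau,h}c_{\tau,h}(f_\tau)\Big]\;\ge\;\frac{DgM}{16}.
\]
Therefore $E[T]=\Omega(M\lambda^2/\lg\lambda)=\Omega(n\lg n/\lg\lg n)$, which is the first bound of Theorem~\ref{thm:bits}.

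\subsection{Proof of Lemma \ref{lem:hard}}

Suppose that $c_{\tau,h}(f)\le g$ for more than $U^2/2$ queries, and call these queries \emph{cheap}. We construct a small set that serves many of them. Let $\ell=|w|$.

At most $N_v\le\sigma\beta\ell$ balls of the current heap have timestamps belonging to level $h$. Divide them into $g\beta$ classes, each containing at most $\sigma\ell/g+1$ balls. The cover of a cheap query meets at most $g$ classes. The number of ways to choose $g$ classes is
\[
\binom{g\beta}{g}\;\le\;(e\beta)^g\;\le\;\sqrt U .
\]
Hence some choice of $g$ classes contains all the level-$h$ balls in the covers of at least $U^2/(2\sqrt U)\ge U$ cheap queries.

Let $S$ be the union of the balls in these $g$ classes and of all balls with timestamps in $w$. There are at most $\sigma\ell+g$ balls of the first kind, and at most $N_w\le\sigma\ell$ of the second. Since $g\le\sigma$, the choice of $\beta$ and \eqref{eq:L} give
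\[
|S|\;\le\;3\lambda\sigma\ell\;\le\;\frac{\beta\ell}{2\kappa}\;\le\;\frac L\kappa .
\]

Let $f$ be one of the queries selected above, and consider a cell that $f$ forces and that was written during the interval of $(\tau,h)$. This cell lies in a ball of the cover of $f$, and the timestamp of that ball must also be in the interval. So the timestamp either lies in $w$ or belongs to level $h$. In both cases the ball is part of $S$. Thus $S$ serves at least $U$ queries. By \eqref{eq:lists} the interval is exceptional, a contradiction. \hfill$\square$

\subsection{Allowing Arrays}\label{witharrays}

We used the absence of arrays only in Lemma~\ref{lem:cover}. If arrays are allowed, let every ball and every history ball consist of its center alone. A query taking time $k$ is then covered by at most $k$ balls, and the rest of the argument is unchanged. We obtain $E[T]\ge DgM/16=\Omega(n\lg n/(\lg\lg n)^2)$. This completes the proof of Theorem~\ref{thm:bits}.

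\section{Handling Atoms}\label{atoms}

When the data are atoms, no encoding argument is needed, because a query must force a cell containing each atom that it prints. We prove Theorem~\ref{thm:atoms} by counting in the history graph, now with balls of much larger radius.

Let $p$ be a large prime and let $m=\lceil\lg p\rceil$. The registers are the pairs in $\{0,\dots,m-1\}\times\mathbb Z_p$. For each $\alpha,\gamma\in\mathbb Z_p$ there is a list $\{(j,\alpha j+\gamma):0\le j<m\}$. Two registers lie together in at most one of these $p^2$ lists. A prefix of $O(p^2m^2)$ instructions builds the registers and lists as in Section~\ref{setup}, and also chains the registers together by their right fields.

The input continues with $p^2$ rounds. A round first stores distinct fresh atoms in all registers, by walking along their chain with $O(mp)$ instructions. It then issues $p$ reports, of $O(m)$ instructions each. We choose each report to be the one on which the program would currently spend the most time. The input has length $n=\Theta(p^3m)$, and other lengths are again handled by padding. Write the total time as $T=tp^3m$.

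At least half of the rounds take time at most $2tpm$. In each of these, some report takes time at most $2tm$. By the way we chose it, all $p^2$ reports would take time at most $2tm$ at that moment. Apply Lemma~\ref{lem:cover} to each of them, with $s=\lceil4t\rceil$. The $m$ atoms printed by a report lie in at most $1+m/2<m$ balls, so two of them lie in one ball, and hence in one history ball. This pair of atoms determines both the round and the list.

It follows that at least $p^4/2$ distinct pairs of atoms occur together in history balls. A history ball has at most $(2d)^{s+1}$ cells, and each cell holds at most two atoms over the whole run. Therefore
\[
T\cdot4(2d)^{2s+2}\;\ge\;p^4/2,\qquad\text{that is,}\qquad 8t\,(2d)^{2\lceil4t\rceil+2}\;\ge\;p/m .
\]
So $t=\Omega(\lg p)$ and $T=\Omega(n\lg n)$, as claimed.

\section{An Upper Bound for the Array Problem}\label{upper}

We now prove Theorem~\ref{thm:upper}. Let $\lambda=\lceil\lg U\rceil$, and let $B\ge2$ be a power of two with $B=\Theta(\lambda^{1/4})$. We keep a trie of degree $B$ over the register numbers, which has depth $O(\lambda/\lg\lambda)$. A leaf stores a value. Copying a node takes time $\Theta(B)$, so we let writes descend in batches. An internal node stores the following:
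\begin{itemize}
\item An array of its $B$ children.
\item A \emph{directory}, which is an array of fewer than $B$ batches. Each batch is an array of pending writes. There are fewer than $B^2$ pending writes in all, kept in order of arrival.
\item An \emph{index}, which is a path-compressed binary trie on the register numbers of the pending writes. A branching node stores only the bit position it tests. A leaf stores only the batch and offset of the latest pending write to its register.
\end{itemize}
Initially there are no pending writes, and all nodes of the same depth share one record.

The index takes $O(B^2\lg\lambda)=o(\lambda)$ bits and fits in a word. Searching it for a register leads to the only pending write that could match, and we fetch that write to check. To insert a write, we do the same search. If the registers match, we change the leaf. Otherwise we add a branching node at the first bit in which they differ. Each of these steps takes $O(1)$ table lookups if we process a register number in two halves. The tables have $U^{1/2+o(1)}$ entries, and can be built as immutable arrays in $o(U)$ time.

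We maintain the invariant that a pending write at a node is more recent than all writes to the same register stored below it. A \func{read} follows the path to its register and returns the first pending value it finds, or else the value in the leaf. This takes constant time per node.

A \func{write} \emph{pushes} a batch of size one into the root. In general, pushing a batch of at most $B$ writes into a node returns a new version of that node. At a leaf, we keep the last value. At an internal node, we append the batch to a copy of the directory and update the index, in time $O(B)$. Then we do the following.
\begin{itemize}
\item If there are now at least $B^2$ pending writes, we \emph{flush} the node. We sort its fewer than $B^2+B$ pending writes stably by child. Their child numbers fit in $o(\lambda)$ bits, so a table supplies the sorted order. We cut each child's share into batches of at most $B$ writes, making at most $2B+1$ batches in all, and push these in order. The new node has a new array of children and no pending writes. Apart from the recursive pushes, this takes time $O(B^2)$.
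\item Otherwise, if the directory now has $B$ batches, we concatenate them into one and rebuild the index. This takes time $O(B^2)$. It happens at most once per $B-1$ pushes into this position of the trie, so it adds $O(B)$ amortized time to a push.
\end{itemize}

Consider $M$ writes. Each takes part in at most one flush at each depth, so there are at most $M/B^2$ flushes per depth. Every depth below the root therefore receives $O(M/B)$ pushes and costs $O(M)$ time. The root costs $O(MB)$. The amortized time per write is $O(B+\lambda/\lg\lambda)=O(\lambda/\lg\lambda)$, which proves the theorem.

\section{Open Problems}\label{open}

For finite alphabets without arrays, the worst slowdown of lazy programs lies between $\Omega(\lg n/\lg\lg n)$ and $O(\lg n)$. We have not closed this gap, even for eager programs. Theorem~\ref{thm:upper} shows that packing information can save a factor of $\lg\lg n$ when arrays are available. A pointer into a precomputed structure can also stand for many bits, so the lower bound may be the right answer.

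All our lower bounds, like Pippenger's, require the program to work on-line. We do not know of a separation, even with atoms, when the whole input is available in advance.

Finally, the proof of Theorem~\ref{thm:atoms} uses only that each cell is written a constant number of times, whereas the proof of Theorem~\ref{thm:bits} also uses that a program cannot tell whether a cell has been evaluated. It would be interesting to know whether Theorem~\ref{thm:bits} extends to pointer machines with write-once fields that can be tested for emptiness.

\end{document}
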